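\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[a4paper, width=16cm, top=30mm, bottom=30mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}

\begin{document}
\title[Large deviations for the rough Bergomi model]{An elementary proof of pathwise large deviations\\ for the rough Bergomi model}
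\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacquier, Pakkanen and Stone established a pathwise large deviations principle for the rough Bergomi model.
We give a short proof from first principles.
The log stock price is compared with its Euler scheme in~$L^p$, where the exponent~$p$ is the speed of the large deviations.
At this exponent the lognormal volatility has bounded norm, so the comparison needs only Gaussian moments at a fixed time and one martingale inequality.
The principle is then read off a finite-dimensional Gaussian density.
The proof uses no large deviations theorem and no regularity of the volatility paths.
\end{abstract}

\maketitle

\section{Introduction}

Options with short maturities display an implied volatility skew steeper than diffusive stochastic volatility models can produce.
Rough volatility models, driven by a fractional Gaussian process with Hurst index below~$1/2$, do generate such a skew~\cite{ALV07, Fuk17},
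and Gatheral, Jaisson and Rosenbaum~\cite{GJR18} found support for them in time series.
Prominent among them is the rough Bergomi model of Bayer, Friz and Gatheral~\cite{BFG16},
in which the variance is the exponential of a Riemann--Liouville process.
This model is not Markovian and the law of the stock price is not explicit, so large deviations are one of the main ways to study it near maturity.

Jacquier, Pakkanen and Stone~\cite{JPS18} obtained a pathwise large deviations principle for the log stock price.
They identify the reproducing kernel Hilbert space of the driving noise, apply the large deviations theorem for Gaussian measures on Banach spaces,
pass to the stochastic integral with a theorem of Garcia~\cite{Gar08}, and remove the drift with the Borell--TIS inequality.
The corrigendum~\cite{GJPSW21} repairs the rate function and shortens the first step.
Three other methods are available, each covering wider classes of models.
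Gulisashvili~\cite{Gul18, Gul20}, building on Forde and Zhang~\cite{FZ17}, also starts from Gaussian large deviations on path space (see~\cite{CP21} for related results).
He freezes the volatility on a grid, controls the error through stopping times and the modulus of continuity of the Gaussian driver, and applies the extended contraction principle.
Jacquier and Pannier~\cite{JP22} use the Bou\'e--Dupuis formula and weak convergence of controlled equations.
Finally, Bayer, Friz, Gassiat, Martin and Stemper~\cite{BFGMS20} and Fukasawa and Takano~\cite{FT24} enrich the noise until the stochastic integral becomes a continuous function of it.

We show that none of these tools is needed for the rough Bergomi model.
Let~$p$ be the speed of the large deviations, so that the noise has size~$p^{-1/2}$, and measure all errors in~$L^p(\Omega)$.
The factor~$\sqrt{p}$ in the moment inequality for stochastic integrals then cancels against the size of the noise.
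The exponential is harmless too, because $\|\exp(N/\sqrt{p})\|_p=\sqrt{\E}$ for a standard Gaussian variable~$N$.
If we discretise the kernel along with the time, the error of the scheme is therefore controlled by the $L^2$~distance between two kernels,
and the supremum of the volatility never has to be estimated.
The scheme depends on finitely many Gaussian variables, whose density gives both large deviations bounds.

The closest earlier proof is that of~\cite{Gul18, Gul20}, with which ours shares the use of a time grid.
Matching the order of a moment to the speed is a known device.
It is used by Friz and Victoir~\cite{FV07, FV10} for Gaussian rough paths and by Xu and Zhang~\cite{XZ09} for stochastic partial differential equations,
and it underlies the recent estimates of Criens, Hartmann and Kupper~\cite{CHK26} for equations with Lipschitz coefficients.
Our concluding step follows the classical proof of Schilder's theorem by polygonal approximation, and is a concrete case of the argument behind~\cite[Theorem~4.2.23]{DZ10}.
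Our contribution is to observe that this device, applied to the fully discrete scheme, handles the singular kernel, the exponential and the drift in a single estimate.

Section~\ref{sec:main} introduces the model and states the results.
It also explains how the statement in~\cite{JPS18}, whose rate function still contains the small parameter, has to be read.
Section~\ref{sec:moments} contains two moment bounds, and Section~\ref{sec:proof} the proof of the main theorem.
Section~\ref{sec:other} comments on the uncorrelated model and on other kernels.

\textbf{Notations:}
We write $\Tt:=[0,1]$ and $\Cc:=\Cc(\Tt,\RR)$.
For deterministic functions, $|\cdot|_\infty$ is the supremum norm and $|\cdot|_2$ the $L^2$~norm on~$\Tt$.
For random variables, $\|\cdot\|_p$ is the norm of~$L^p(\Omega)$.
The infimum of the empty set is~$+\infty$.

\section{Model and main results}\label{sec:main}

\subsection{The rough Bergomi model and its scaling}
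Let $(W,W^\perp)$ be a standard two-dimensional Brownian motion, with its usual augmented filtration.
Fix $\alpha\in(-\frac12,0)$, $\eta,v_0>0$ and $\rho\in[-1,1]$, and set $\beta:=2\alpha+1$ and $B:=\rho W+\sqrt{1-\rho^2}\,W^\perp$.
Define
$$
K(u,s):=\eta\sqrt{\beta}\,(s-u)^{\alpha}\quad\text{for }u<s,
\qquad K(u,s):=0\quad\text{for }u\geq s,
$$
so that $|K(\cdot,s)|_2=\eta s^{\beta/2}\leq\eta$ for $s\in\Tt$.
The Gaussian driver~$Z$ (taken progressively measurable), the variance~$v$ and the log stock price~$X$ are
$$
Z_s:=\int_0^s K(u,s)\,\D W_u,\qquad
v_s:=v_0\exp\Big(Z_s-\frac{\eta^2}{2}s^{\beta}\Big),\qquad
X_t:=\int_0^t\sqrt{v_s}\,\D B_s-\frac12\int_0^t v_s\,\D s.
$$
For $\eps\geq 0$, let $Z^\eps:=\eps^{\beta/2}Z$, $B^\eps:=\eps^{\beta/2}B$ and $w_\eps(s):=v_0\exp(-\frac{\eta^2}{2}(\eps s)^\beta)$.
When $\eps>0$, the process $\eps^{-1/2}(W_{\eps\cdot},W^\perp_{\eps\cdot})$ is again a Brownian motion.
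Since~$K$ is homogeneous of degree~$\alpha$, a change of time gives the identity in law, in~$\Cc$,
\begin{equation}\label{eq:scaling}
\eps^{\alpha}X_{\eps\cdot}\overset{\mathrm{d}}{=}
\int_0^\cdot\sqrt{w_\eps(s)}\,\E^{Z^\eps_s/2}\,\D B^\eps_s-\frac{\eps^{1+\alpha}}{2}\int_0^\cdot w_\eps(s)\,\E^{Z^\eps_s}\,\D s.
\end{equation}

\subsection{Main results}
\begin{definition}
A family $(Y^\eps)_{\eps>0}$ of random elements of a metric space satisfies a large deviations principle (LDP)
with speed~$\eps^{-\beta}$ and good rate function~$\Lambda$, valued in $[0,+\infty]$, if the sets $\{\Lambda\leq c\}$, $c\geq 0$, are compact and,
for all closed sets~$F$ and open sets~$O$,
$$
\limsup_{\eps\downarrow0}\eps^\beta\log\PP(Y^\eps\in F)\leq-\inf_F\Lambda,
\qquad
\liminf_{\eps\downarrow0}\eps^\beta\log\PP(Y^\eps\in O)\geq-\inf_O\Lambda.
$$
\end{definition}

For $f=(f_1,f_2)\in L^2(\Tt,\RR^2)$, write $\Kk f_1(s):=\int_0^1K(u,s)f_1(u)\,\D u$ and $f_\rho:=\rho f_1+\sqrt{1-\rho^2}f_2$, and note that $|f_\rho|_2\leq|f|_2$.
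Given $a\in\Cc$, define
$$
\Phi(f)(t):=\int_0^t a(s)\,\E^{\Kk f_1(s)/2}f_\rho(s)\,\D s,
\qquad
\Lambda_a(\varphi):=\inf\Big\{\frac12|f|_2^2:\ \Phi(f)=\varphi\Big\},\quad\varphi\in\Cc.
$$

\begin{theorem}\label{thm:main}
Let $a,a_\eps,b_\eps\in\Cc$ be such that $a_\eps\to a$ and $b_\eps\to0$ uniformly as $\eps\downarrow0$. Then
$$
Y^\eps:=\int_0^\cdot a_\eps(s)\,\E^{Z^\eps_s/2}\,\D B^\eps_s+\int_0^\cdot b_\eps(s)\,\E^{Z^\eps_s}\,\D s
$$
satisfies a LDP on~$\Cc$ with speed~$\eps^{-\beta}$ and good rate function~$\Lambda_a$.
\end{theorem}

We now translate this into the language of~\cite{JPS18}.
There, after the amendment in~\cite{GJPSW21}, a pair of paths has the cost
$\Lambda^*(x,y):=\inf\{\frac12|f|_2^2: x=\Kk f_1,\ y=\int_0^\cdot f_\rho(s)\D s\}$, half its squared Cameron--Martin norm,
and the variance is built with the map $(\mm x)(s,\theta):=\theta^{1+\beta}w_\theta(s)\E^{x(s)}$.
With its nested infima merged, the rate function of~\cite{JPS18} is
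\begin{equation}\label{eq:JPSrate}
\Lambda^X_\theta(\varphi):=\inf\Big\{\Lambda^*(x,y):\ \varphi=\int_0^\cdot\sqrt{(\mm x)(s,\theta)}\,\D y(s),\ y\text{ continuous and of finite variation}\Big\}.
\end{equation}
The argument $\theta\geq0$ is called~$\eps$ in~\cite{JPS18}, and is left unspecified there.

\begin{corollary}\label{cor:main}
The following families satisfy a LDP on~$\Cc$ with speed~$\eps^{-\beta}$:
\begin{enumerate}[(i)]
\item $X^\eps:=\eps^\beta X_{\eps\cdot}$, with good rate function~$\Lambda^X_0$;
\item $\int_0^\cdot\sqrt{(\mm Z^\eps)(s,\theta)}\,\D B^\eps_s$, with good rate function~$\Lambda^X_\theta$, for each fixed $\theta\geq0$;
\item $\eps^\alpha X_{\eps\cdot}$, with good rate function~$\Lambda_{\sqrt{v_0}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Inserting the definition of~$\Lambda^*$ into~\eqref{eq:JPSrate} shows that $\Lambda^X_\theta=\Lambda_a$ for $a=\theta^{1+\alpha}\sqrt{w_\theta}$.
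So~(ii) is Theorem~\ref{thm:main} with $a_\eps=a$ and $b_\eps=0$.
By~\eqref{eq:scaling}, (iii) is the case $a_\eps=\sqrt{w_\eps}\to\sqrt{v_0}$ and $b_\eps=-\frac12\eps^{1+\alpha}w_\eps\to0$.
For~(i), multiply both of these coefficients by $\eps^{\beta-\alpha}=\eps^{1+\alpha}$, so that now $a=0$.
\end{proof}

Applying the bounds in~(i) and~(iii) to preimages under $\varphi\mapsto\varphi(1)$ gives the small-time LDPs for $t^\beta X_t$ and $t^\alpha X_t$ on~$\RR$, with speed~$t^{-\beta}$.

\begin{remark}
Part~(i) is the main theorem of~\cite{JPS18}, with the small parameter inside~$\mm$ set to its limit $\theta=0$.
No other value is possible.
Indeed, rate functions are unique~\cite[Lemma~4.1.4]{DZ10}, and~$\Lambda^X_0$ is zero at the null path and infinite elsewhere,
whereas~$\Lambda^X_\theta$ is finite at some non-null paths when $\theta>0$.
(At $\theta=0$, the formulas in~\cite{JPS18} and~\cite{GJPSW21} give the same function.)
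The normalisation~$\eps^\beta$ is thus degenerate, and parts~(ii) and~(iii) supply the non-degenerate statements.
Part~(ii) identifies a process governed by~\eqref{eq:JPSrate} for every value of~$\theta$.
Part~(iii) is the pathwise LDP for the log stock price in the normalisation of Forde and Zhang~\cite{FZ17}.
\end{remark}

\section{Moment bounds for stochastic integrals and Gaussian variables}\label{sec:moments}

The first lemma is classical, see Zakai~\cite{Zak67} and Davis~\cite{Dav76}.
The order~$\sqrt{p}$ of its constant is essential for us, so we include the proof.

\begin{lemma}\label{lem:mart}
Let $p\geq2$, let~$H$ be progressively measurable with $\int_0^1\|H_s\|_p^2\,\D s<\infty$,
and let~$M$ be the It\^o integral of~$H$ against~$B$ or~$W$. Then
$$
\big\||M|_\infty\big\|_p\leq 2\sqrt{p}\,\Big(\int_0^1\|H_s\|_p^2\,\D s\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Stopping~$M$ can only decrease~$|H|$, so by monotone convergence we may assume that~$M$ is bounded.
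By It\^o's formula and H\"older's inequality, $g(t):=\EE|M_t|^p$ is absolutely continuous and, almost everywhere,
$$
g'(t)=\frac{p(p-1)}{2}\,\EE\big[|M_t|^{p-2}H_t^2\big]\leq\frac{p(p-1)}{2}\,g(t)^{1-2/p}\|H_t\|_p^2.
$$
For $\delta>0$, the derivative of $(g+\delta)^{2/p}$ is therefore at most $(p-1)\|H_t\|_p^2$.
Integrating and letting $\delta\downarrow0$ gives $\|M_1\|_p^2\leq(p-1)\int_0^1\|H_s\|_p^2\,\D s$.
We conclude with Doob's inequality $\||M|_\infty\|_p\leq2\|M_1\|_p$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $p\geq2$, $k\in L^2(\Tt,\RR)$ and $G:=p^{-1/2}\int_0^1k(u)\,\D W_u$. Then
$$
\|G\|_{2p}\leq3|k|_2
\qquad\text{and}\qquad
\big\|\E^{G/2}\big\|_{2p}^2=\big\|\E^{G}\big\|_p=\E^{|k|_2^2/2}.
$$
\end{lemma}

\begin{proof}
The inequality is Lemma~\ref{lem:mart} with exponent~$2p$.
The identities hold because~$G$ is a centred Gaussian variable with variance~$|k|_2^2/p$.
\end{proof}

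\section{Proof of the main theorem}\label{sec:proof}

Throughout this section $p:=\eps^{-\beta}$, so that $(Z^\eps,B^\eps)=p^{-1/2}(Z,B)$, and~$\eps$ is small enough that $p\geq4$.
Constants denoted by~$C$ depend only on~$\eta$ and~$|a|_\infty$, and those denoted by~$C_c$ may also depend on~$c$.
We let $D_c:=\{f\in L^2(\Tt,\RR^2):\frac12|f|_2^2\leq c\}$.

\subsection{The Euler scheme}
Divide~$\Tt$ into the~$n$ cells $[\frac in,\frac{i+1}{n})$, write $\ul{s}:=\lfloor ns\rfloor/n$, and set $a_n(s):=a(\ul s)$ and $K_n(u,s):=K(\ul u,\ul s)$.
The kernel~$K_n$ vanishes unless $u<\ul s$, and in that case $s-u\leq2(\ul s-\ul u)$.
Hence $0\leq K_n\leq2K$, and in particular $|K_n(\cdot,s)|_2\leq2\eta$.
Define
$$
d_n(s):=|a-a_n|_\infty+|K(\cdot,s)-K_n(\cdot,s)|_2
\qquad\text{and}\qquad
\omega_n:=|d_n|_2+n^{-1/4}.
$$
Since $K_n\to K$ pointwise, dominated convergence on~$\Tt^2$ and the continuity of~$a$ show that $\omega_n\to0$.

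With~$\Kk_n$ the operator associated with~$K_n$, let
$$
\Phi_n(f)(t):=\int_0^{\ul t}a_n(s)\,\E^{\Kk_nf_1(s)/2}f_\rho(s)\,\D s.
$$
This is a step path, whose values are continuous functions of the~$2n$ integrals of~$f_1$ and~$f_2$ over the cells.
So~$\Phi_n$ is continuous from the weak topology of $L^2(\Tt,\RR^2)$ to the supremum norm.
Moreover $\Phi_n=\Phi_n\circ\pi_n$, where~$\pi_n$ is the orthogonal projection onto the $2n$-dimensional space~$V_n$ of functions that are constant on each cell.

Let $\xi^\eps_n\in V_n$ be the function whose integrals over the cells are the increments of $p^{-1/2}(W,W^\perp)$.
In an orthonormal basis of~$V_n$, its coordinates are independent centred Gaussian variables with variance~$1/p$.
By construction,
$$
\Phi_n(\xi^\eps_n)(t)=\int_0^{\ul t}a_n(s)\,\E^{Z^{\eps,n}_s/2}\,\D B^\eps_s,
\qquad\text{where }Z^{\eps,n}_s:=p^{-1/2}\int_0^{\ul s}K_n(u,s)\,\D W_u.
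$$

\begin{proposition}\label{prop:approx}
For all $n\geq1$ and $c>0$,
$$
\sup_{f\in D_c}|\Phi(f)-\Phi_n(f)|_\infty\leq C_c\,\omega_n
\qquad\text{and}\qquad
\limsup_{\eps\downarrow0}\big\||Y^\eps-\Phi_n(\xi^\eps_n)|_\infty\big\|_p\leq C\omega_n.
$$
\end{proposition}

\begin{proof}
Both bounds rest on the following consequence of the mean value theorem, valid for real $\lambda,\lambda',x,x'$:
\begin{equation}\label{eq:mvt}
\big|\lambda\E^{x/2}-\lambda'\E^{x'/2}\big|\leq\big(|\lambda-\lambda'|+|\lambda'||x-x'|\big)\big(\E^{x/2}+\E^{x'/2}\big).
\end{equation}

For $f\in D_c$, set $h:=a\,\E^{\Kk f_1/2}$ and $h_n:=a_n\E^{\Kk_nf_1/2}$.
The Cauchy--Schwarz inequality bounds~$|\Kk f_1|$ and~$|\Kk_nf_1|$ by $2\eta\sqrt{2c}$, and $|\Kk f_1-\Kk_nf_1|$ by $\sqrt{2c}\,d_n$.
Thus $|h_n|\leq C_c$ and, by~\eqref{eq:mvt}, $|h-h_n|\leq C_cd_n$.
Using Cauchy--Schwarz again, we obtain the first bound:
$$
|\Phi(f)(t)-\Phi_n(f)(t)|=\Big|\int_0^t(h-h_n)f_\rho\,\D s+\int_{\ul t}^th_nf_\rho\,\D s\Big|\leq C_c\big(|d_n|_2+n^{-1/2}\big).
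$$

For the second bound, set $H:=a_\eps\E^{Z^\eps/2}$ and $H^n:=a_n\E^{Z^{\eps,n}/2}$.
For each fixed~$s$, Lemma~\ref{lem:gauss} bounds the $L^{2p}$~norms of $\E^{Z^\eps_s/2}$ and $\E^{Z^{\eps,n}_s/2}$ by~$\E^{\eta^2}$,
and that of $Z^\eps_s-Z^{\eps,n}_s$ by~$3d_n(s)$.
By~\eqref{eq:mvt} and H\"older's inequality,
$$
\|H^n_s\|_p\leq C
\qquad\text{and}\qquad
\|H_s-H^n_s\|_p\leq C\big(d_n(s)+|a_\eps-a|_\infty\big).
$$
Now write
$$
Y^\eps_t-\Phi_n(\xi^\eps_n)(t)
=\frac{1}{\sqrt p}\int_0^t(H_s-H^n_s)\,\D B_s+\frac{1}{\sqrt p}\int_{\ul t}^tH^n_s\,\D B_s+\int_0^tb_\eps(s)\,\E^{Z^\eps_s}\,\D s,
$$
and consider the $L^p$~norm of the supremum over~$t$ of each term.
For the first term, Lemma~\ref{lem:mart} gives $C(|d_n|_2+|a_\eps-a|_\infty)$.
For the second, the same lemma gives~$Cn^{-1/2}$ on each cell.
The $p$-th power of a maximum is at most the sum of the $p$-th powers, so over all cells we get $Cn^{1/p-1/2}\leq Cn^{-1/4}$.
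For the third, Minkowski's inequality and Lemma~\ref{lem:gauss} give~$C|b_\eps|_\infty$.
It remains to let $\eps\downarrow0$.
\end{proof}

\subsection{The large deviations bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the weakly compact ball~$D_c$, the map~$\Phi$ is a uniform limit of weakly continuous maps, by Proposition~\ref{prop:approx}.
Hence~$\Phi(D_c)$ is compact in~$\Cc$, and so is $\{\Lambda_a\leq c\}=\bigcap_{c'>c}\Phi(D_{c'})$.

Given $c,\gamma>0$, choose~$n$ so large that $C_c\,\omega_n<\gamma$ and $C\omega_n<\gamma\E^{-c}$, with the constants of Proposition~\ref{prop:approx}.
By Markov's inequality with exponent~$p$, we then have, for all small~$\eps$,
\begin{equation}\label{eq:choice}
\sup_{f\in D_c}|\Phi(f)-\Phi_n(f)|_\infty<\gamma
\qquad\text{and}\qquad
\PP\big(|Y^\eps-\Phi_n(\xi^\eps_n)|_\infty>\gamma\big)\leq\E^{-cp}.
\end{equation}

\emph{Upper bound.}
Let~$F$ be closed and $0<c<\inf_F\Lambda_a$; there is nothing to prove if the infimum is zero.
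The compact set~$\Phi(D_c)$ does not meet~$F$, so its distance to~$F$ exceeds~$2\gamma$ for some $\gamma>0$.
Take~$n$ as in~\eqref{eq:choice}.
If $\xi^\eps_n\in D_c$ and $|Y^\eps-\Phi_n(\xi^\eps_n)|_\infty\leq\gamma$, then~$Y^\eps$ is within~$2\gamma$ of~$\Phi(D_c)$, and so $Y^\eps\notin F$.
Since $\frac p2|\xi^\eps_n|_2^2$ has the Gamma$(n,1)$ distribution,
$$
\PP(Y^\eps\in F)\leq\E^{-cp}+\PP(\xi^\eps_n\notin D_c)=\E^{-cp}\Big(1+\sum_{j=0}^{n-1}\frac{(cp)^j}{j!}\Big).
$$
Thus $\limsup_{\eps\downarrow0}p^{-1}\log\PP(Y^\eps\in F)\leq-c$, and we let $c\uparrow\inf_F\Lambda_a$.

\emph{Lower bound.}
Let~$O$ be open and $c>\inf_O\Lambda_a$; there is nothing to prove if the infimum is infinite.
Pick~$f$ with $\frac12|f|_2^2<c$ and $\Phi(f)\in O$, and $\gamma>0$ such that~$O$ contains the ball of radius~$2\gamma$ around~$\Phi(f)$.
Take~$n$ as in~\eqref{eq:choice}. The set
$$
U:=\Big\{x\in V_n:\ \frac12|x|_2^2<c,\ |\Phi_n(x)-\Phi(f)|_\infty<\gamma\Big\}
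$$
is open in~$V_n$ and contains~$\pi_nf$, so it has positive volume.
If $\xi^\eps_n\in U$ and $|Y^\eps-\Phi_n(\xi^\eps_n)|_\infty\leq\gamma$, then $Y^\eps\in O$.
The density of~$\xi^\eps_n$ on~$V_n$ is $(\frac{p}{2\pi})^n\exp(-\frac p2|x|_2^2)$, so that, for small~$\eps$,
$$
\PP(Y^\eps\in O)\geq\PP(\xi^\eps_n\in U)-\E^{-cp}\geq\Big(\Big(\frac{p}{2\pi}\Big)^n\mathrm{vol}(U)-1\Big)\E^{-cp}\geq\E^{-cp}.
$$
Letting $c\downarrow\inf_O\Lambda_a$ completes the proof.
\end{proof}

\section{Large deviations for the uncorrelated model and for other kernels}\label{sec:other}

The correlation plays no part in the proof above, so the uncorrelated model, studied separately in~\cite[Section~5]{JPS18}, is covered by Theorem~\ref{thm:main}.
In that case $f_\rho=f_2$.
If~$a$ does not vanish and~$\varphi$ is absolutely continuous with $\varphi(0)=0$, eliminating~$f_2$ gives
$$
\Lambda_a(\varphi)=\inf_{f_1\in L^2(\Tt,\RR)}\frac12\int_0^1\Big(f_1(s)^2+\frac{\dot\varphi(s)^2}{a(s)^2}\,\E^{-\Kk f_1(s)}\Big)\D s,
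$$
and~$\Lambda_a$ is infinite at all other paths.

The power form of~$K$ enters the proof of Theorem~\ref{thm:main} only through the construction of~$K_n$.
Let~$K$ be any Borel kernel with $K(u,s)=0$ for $u\geq s$ and $\sup_s|K(\cdot,s)|_2\leq\eta$.
Define~$K_n$ as the average of~$K$ on each square of the grid contained in $\{u<\ul s\}$, and as zero elsewhere.
Jensen's inequality gives $|K_n(\cdot,s)|_2\leq\eta$.
Furthermore $K_n\to K$ in~$L^2(\Tt^2)$, because grid averages converge in~$L^2$ and the diagonal squares have total area~$1/n$.
The rest of Section~\ref{sec:proof} is unchanged.
Theorem~\ref{thm:main} therefore holds for all such kernels, whether or not~$Z$ has continuous paths.

\end{document}
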